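# A short proof of the quenched Berry–Esseen bounds for one-dimensional random walk in random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the rates of Ahn and Peterson in the quenched central limit theorems for a ballistic random walk in an i.i.d. environment on ℤ. One estimate on deep excursions shows that the quenched moments of a crossing time essentially depend on logarithmically many sites. All the required fluctuation bounds then reduce to sums of bounded independent variables. The same argument improves the almost sure exponent for the position from $\frac14-\frac1{2\kappa}$ to $\min(\frac14,\frac12-\frac1\kappa)$. We also show that one clause of the original theorem, the in-probability rate for $\kappa<8/3$, is false as stated, and we prove its correct form.

## 1. Introduction

### Setting

Let $\omega=(\omega_x)_{x\in\mathbb Z}$ be i.i.d. in $(0,1]$, with law $P$, expectation $E$ and norms $\|\cdot\|_p$. Under $P_\omega$, the walk $(X_n)$ starts at $0$ and steps from $x$ to $x+1$ with probability $\omega_x$, and otherwise to $x-1$. Let $T_n$ be the hitting time of $n$. Put $\rho_x=(1-\omega_x)/\omega_x$, and assume
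$$\kappa:=\sup\{p>0:E\rho_0^p<1\}\in(2,\infty].$$
Thus $\|\rho_0\|_p<1$ for $p<\kappa$. We exclude the deterministic walk $\omega_0\equiv1$. Define
$$M_n=E_\omega T_n,\qquad s_n^2=\operatorname{Var}_\omega T_n,\qquad 1/v=EM_1,\qquad \sigma^2=Es_1^2>0,$$
$$N=\lfloor nv\rfloor,\qquad z_n=N+v(n-M_N).$$
These quantities are finite by Lemma 1. The constant $v\le1$ is the speed of the walk [S], and $z_n$ is the centering written $n\mathrm v_0-Z_n(\omega)$ in [AP1].

With $\Phi$ the standard normal distribution function, let
$$d(Y;a,s)=\sup_x\Big|P_\omega(Y\le x)-\Phi\Big(\frac{x-a}{s}\Big)\Big|,$$
and set $d=1$ if $s=0$. We study four errors, where a bar indicates environment-dependent scaling:
$$\bar\Delta^T_n=d(T_n;M_n,s_n),\qquad \Delta^T_n=d(T_n;M_n,\sigma\sqrt n),$$
$$\bar\Delta^X_n=d(X_n;z_n,vs_N),\qquad \Delta^X_n=d(X_n;z_n,\sigma v^{3/2}\sqrt n).$$
A sequence $\Delta_n$ *has rate $\gamma$*, almost surely or in probability, if $n^{\gamma-\varepsilon}\Delta_n\to0$ in that sense for every $\varepsilon>0$. Put
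$$\alpha=\frac32-\frac3{\kappa\wedge3},\qquad \beta=1-\frac2{\kappa\wedge4}.$$

**Theorem.**

- **(a)** $\bar\Delta^T_n$ has rate $\alpha$ a.s. If $\kappa>3$, then $\limsup\sqrt n\,\bar\Delta_n^T\le C$ a.s., with $C$ finite and deterministic.
- **(b)** $\Delta^T_n$ has rate $\beta$ a.s.
- **(c)** $\Delta^X_n$ has rate $\beta/2=\min(\frac14,\frac12-\frac1\kappa)$ a.s.
- **(d)** In probability, $\Delta^X_n$ has rate $\beta\wedge\frac14$, and $\bar\Delta^X_n$ has rate $\alpha\wedge\frac14$.

### Previous results

The quenched central limit theorems are due to Alili [A], Goldsheid [G] and Peterson [P]. The rates are due to Ahn and Peterson [AP1]. Their three main theorems compare with ours as follows.

- Parts (a) and (b) are their Theorems 1.3 and 1.4. In [AP2] they show that the exponent in (a) is optimal, under mild extra assumptions.
- The almost sure part of their Theorem 1.5 gives $\Delta_n^X$ the rate $\frac14-\frac1{2\kappa}$. Whether this can be improved is left open in [AP2, §1.3]. Part (c) improves it for every finite $\kappa$, and doubles it for $\kappa\le4$.
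- The rest of their Theorem 1.5 asserts that $\Delta_n^X$ has rate $\alpha\wedge\frac14$ in probability. For $\kappa\ge8/3$ this is part (d). **For $2<\kappa<8/3$ the assertion is false**: Section 6 shows that no rate above $\beta$ holds in general. By (d), the asserted rate does hold with the scaling $vs_N$.

### What is new in the proof

The only previous proof I know is that of [AP1]. It bounds quenched moments by an induction on recursive formulas in reflected environments. It controls $M_n$ and $s_n^2$ with three separate martingales, the Burkholder–Davis–Gundy inequality, and cancellations checked from explicit moment formulas. It also imports a fluctuation estimate of Goldsheid and a backtracking estimate of Gantert and Shi.

Lemmas 1 and 2 below replace all of this. The proof of the Theorem uses no martingales, no formula for the variance or higher moments, and no earlier result on random walks in random environments. Beyond elementary probability, it needs Birkhoff's ergodic theorem and the classical Berry–Esseen inequality [Pe, Ch. V]: for independent centered $\xi_k$ with total variance $s^2>0$,
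$$\sup_x\Big|\mathbf P\Big(\sum\xi_k\le sx\Big)-\Phi(x)\Big|\le As^{-3}\sum\mathbf E|\xi_k|^3,\tag{BE}$$
where $A$ is an absolute constant.

We keep the outer scheme of [AP1], which applies (BE) to the crossing times and then inverts. The individual devices in our lemmas are classical: counting edge crossings [KKS], Khas'minskii's bound on moments of exit times, and truncation in the style of Fuk and Nagaev. Goldsheid [G] treats the quenched mean by splitting its explicit series into finite-range terms, and Peterson and Zeitouni [PZ] cut off backtracking on the scale $\log^2n$.

**Notation.** The constants $C,c>0$ are deterministic and may change from line to line. Constants in $O(\cdot)$ may depend on $\omega$, and $\tilde O(x_n)$ means $O(x_n\log^Cn)$. Intervals are intervals of integers, except in Section 6.

Let $\theta$ be the shift, $(\theta\omega)_x=\omega_{x+1}$. Write $\tau=T_1$, and for $k\in\mathbb Z$ let $\mu_k$ and $V_k$ be the mean and variance of $\tau$ under $P_{\theta^k\omega}$. By the strong Markov property, the crossing times $T_{k+1}-T_k$, $k\ge0$, are independent under $P_\omega$, and the $k$th has the law of $\tau$ under $P_{\theta^k\omega}$. Hence $M_n=\sum_{k=0}^{n-1}\mu_k$ and $s_n^2=\sum_{k=0}^{n-1}V_k$.

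## 2. Deep excursions

Let $D=\sup_{t<\tau}(-X_t)$ be the depth reached before hitting $1$, and put
$$w_m=\big(E_\omega[\tau^3;D\ge m]\big)^{1/3},\qquad m\ge0.$$
In particular, $w_0^3=E_\omega\tau^3$.

**Lemma 1.** *For $1\le p<\kappa$ there are $C,c>0$ such that, for all $m\geq 0$,*
$$E\,P_\omega(D\ge m)\le(E\rho_0)^m\qquad\text{and}\qquad\|w_m\|_p\le Ce^{-cm}.$$

*Proof.* Fix a finite time $t$. For $x\le0$, let $L_x$ and $R_x$ be the $P_\omega$-expected numbers of left and right steps from $x$ among the first $\tau\wedge t$ steps. The Markov property gives $L_x=\rho_xR_x$. Also $R_0\le1$, and $R_{x-1}\le L_x$ because crossings of an edge alternate in direction. So $R_{-j}\le\Pi_j$ and $L_{-j}\le\Pi_{j+1}$, where $\Pi_j=\rho_0\rho_{-1}\cdots\rho_{1-j}$ and $\Pi_0=1$. Letting $t\to\infty$ gives
$$P_\omega(D\ge j)\le\Pi_j,\qquad \mu_0\le2\sum_{j\ge0}\Pi_j.$$
The first claim follows. Since $\|\Pi_j\|_{p'}=\|\rho_0\|_{p'}^j$, we also get $\|\mu_0\|_{p'}<\infty$ for $1\le p'<\kappa$. In particular, $\tau$ and $D$ are a.s. finite.

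Let $\eta$ be the exit time from $[-j,0]$. From any starting point in this interval, its mean is at most $W_j:=\mu_{-j}+\dots+\mu_0$, and $W_j\ge1$. Markov's inequality and the Markov property give $P_\omega(\eta>i\lceil2W_j\rceil)\le2^{-i}$ for all integers $i\ge0$. Hence $E_\omega\eta^6\le CW_j^6$. On $\{D=j\}$ we have $\tau=\eta$, so by Cauchy–Schwarz,
$$\big(E_\omega[\tau^3;D=j]\big)^{1/3}\le C\,W_j\,P_\omega(D\ge j)^{1/6}.$$
Choose $p'\in(p,\kappa)$ so close to $p$ that $1/p=1/p'+1/u$ with $u\ge6$. By Hölder's inequality and the first claim, the right side has $L^p$ norm at most
$$C(j+1)\|\mu_0\|_{p'}(E\rho_0)^{j/u}.$$
Now sum over $j\ge m$, using subadditivity of the cube root. ∎

## 3. Sums of almost local functions

Call a function $f$ of the environment *almost local* if for each $m\ge1$ there is a function $f_m$ of $(\omega_{1-m},\dots,\omega_0)$ with
$$0\le f_m\le f,\qquad E(f-f_m)\le Ce^{-cm}.$$

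**Lemma 2.** *Let $f\in L^q(P)$ be almost local, where $1\le q<\infty$. Almost surely, for all large $n$ and all intervals $I\subset[-n,n]$,*
$$\Big|\sum_{k\in I}(f\circ\theta^k-Ef)\Big|\le C\big(\sqrt{|I|}+n^{1/q}\big)\log^5n.$$

*Proof.* It suffices to consider $n=4,8,16,\dots$. Put
$$m=\lceil\log^2n\rceil,\qquad b=n^{1/q}\log^2n,\qquad g=f_m\wedge b.$$
Since $0\le f-g\le(f-f_m)+(f-b)^+$,
$$E(f-g)\le Ce^{-cm}+b^{1-q}Ef^q\le\frac{Cb}{n\log^2n}.$$
By Markov's inequality, $\sum_{|k|\le n}(f-g)\circ\theta^k\le b$ outside an event of probability at most $C/\log^2n$. Outside that event, replacing $f$ by $g$ changes each centered sum by at most $Cb$.

Fix $I$ and put $B=\sqrt{|I|}+b$. Then $|I|\,Eg^2\le CB^2$. This is clear for $q\ge2$, and for $q<2$ it follows from $Eg^2\le b^{2-q}Ef^q\le Cb^2/n$.

Split $I$ into residue classes modulo $m$, and let $S$ be the sum of $g\circ\theta^k-Eg$ over one class. Its terms are independent, centered and bounded in absolute value by $B$. Since $e^x\le1+x+x^2$ for $|x|\le1$,
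$$Ee^{\pm S/B}\le\exp\big(|I|\,Eg^2/B^2\big)\le C,\qquad\text{so}\qquad P(|S|>3B\log n)\le Cn^{-3}.$$
There are at most $Cn^2m$ choices of interval and class. Hence, with probability at least $1-C/\log^2n$, every sum in the lemma is at most $3mB\log n+Cb$ in absolute value. The failure probabilities are summable along powers of $2$, so Borel–Cantelli finishes the proof. ∎

Until the end of Section 5, fix $p$ with $2<p<\kappa\wedge4$. Consider the three functions
$$f=E_\omega\tau,\qquad f=(E_\omega\tau)^2,\qquad f=E_\omega[\tau^2].$$
They are at most $w_0$, $w_0^2$, $w_0^2$, so by Lemma 1 they lie in $L^p$, $L^{p/2}$, $L^{p/2}$ respectively.

Define $f_m$ by replacing $\tau$ with $\tau\mathbf 1_{\{D<m\}}$, whose quenched law depends only on $\omega_{1-m},\dots,\omega_0$. By Jensen's inequality, $f-f_m$ is at most $w_m$, $2w_0w_m$, $w_m^2$ respectively. Lemma 1 in $L^2$ therefore shows that all three functions are almost local.

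Apply Lemma 2 to each, and note that $V_0$ is the third function minus the second. Almost surely, for all large $n$ and all intervals $I\subset[-n,n]$,
$$\Big|\sum_{k\in I}(\mu_k-1/v)\Big|\le C\big(\sqrt{|I|}+n^{1/p}\big)\log^5n,\tag{1}$$
$$\Big|\sum_{k\in I}(V_k-\sigma^2)\Big|\le Cn^{2/p}\log^5n.\tag{2}$$
In (2) we used $p<4$ to absorb $\sqrt{|I|}$. In particular, $s_n^2/n\to\sigma^2$ a.s.

## 4. Hitting times: proof of (a) and (b)

We use one standard comparison. For random variables $Y,Y'$, scales $s,s'>0$ and $u\ge0$,
$$d(Y';a',s')\le d(Y;a,s)+P_\omega(|Y-Y'|>u)+\frac{u+|a-a'|+|s-s'|}{s'}.\tag{3}$$
To see this, compare $P_\omega(Y'\le x)$ with $P_\omega(Y\le x\pm u)$. Then use that $\Phi$ is 1-Lipschitz and that $|\Phi(ty)-\Phi(y)|\le|t-1|$, with $t=s/s'$. The last bound holds for $t\le\frac12$ because its left side is at most $\frac12$. It holds for $t\ge\frac12$ because there $|\partial_t\Phi(ty)|\le2\sup_x|x\Phi'(x)|<1$.

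Put
$$r=p\wedge3,\qquad \alpha_p=\frac32-\frac3r,\qquad\beta_p=1-\frac2p.$$
Then $0<\beta_p\le\alpha_p$, and $(\alpha_p,\beta_p)\to(\alpha,\beta)$ as $p\uparrow\kappa\wedge4$.

Since $E_\omega|\tau-\mu_0|^3\le8w_0^3$ and $r\le3$, (BE) gives
$$\bar\Delta^T_n\le\frac{8A}{s_n^3}\sum_{k=0}^{n-1}w_0^3\circ\theta^k\le\frac{8A}{s_n^3}\Big(\sum_{k=0}^{n-1}w_0^r\circ\theta^k\Big)^{3/r}.$$
By Lemma 1 and the ergodic theorem,
$$\limsup_n\,n^{\alpha_p}\bar\Delta_n^T\le8A\sigma^{-3}\|w_0\|_r^3<\infty\quad\text{a.s.}\tag{4}$$
If $\kappa>3$, we may take $p=3$, so that $\alpha_p=\frac12$.

Next, (2), (3) and (4) give
$$\Delta_n^T\le\bar\Delta_n^T+\frac{|s_n^2-\sigma^2n|}{\sigma^2n}=\tilde O(n^{-\beta_p})\quad\text{a.s.}$$
Letting $p\uparrow\kappa\wedge4$ proves (a) and (b). ∎

## 5. The position: proof of (c) and (d)

**The window.** Let $h=\lceil\sqrt n\log^6n\rceil$ and $J=[N-h,N+h]$, so that $J\subset[N/2,2n]$ for large $n$. Put
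$$K_n=\max_{I\subset J}\Big|\sum_{k\in I}(\mu_k-1/v)\Big|+\Big(\sum_{k\in J}V_k\Big)^{1/2},$$
where the maximum is over intervals. By (1) and (2), with $2n$ in place of $n$,
$$K_n=\tilde O\big(\sqrt h+n^{1/p}\big)=\tilde O(n^{1/p})\quad\text{a.s.}\tag{5}$$
By stationarity, $K_n$ has the same law as the corresponding quantity for the window $[-h,h]$. That quantity is a.s. $\tilde O(\sqrt h)=\tilde O(n^{1/4})$, by (1) and (2) with $h$ in place of $n$. Hence
$$K_n/\sqrt n\ \text{ has rate }\tfrac14\text{ in probability.}\tag{6}$$

**Inversion.** Fix a typical $\omega$ and a large $n$. Let
$$X_n^*=\max_{t\le n}X_t,\qquad \Psi(x)=\Phi\Big(\frac{x-z_n}{vs_N}\Big),\qquad a_k=M_N+\frac{k-N}v.$$
For $k\in J$ we have $|M_k-a_k|+|s_k-s_N|\le K_n$, since $|s_k-s_N|\le|s_k^2-s_N^2|^{1/2}$. So (3) gives
$$d(T_k;a_k,s_N)\le\delta_n:=\max_{j\in J}\bar\Delta_j^T+K_n/s_N.$$
Now $\{X_n^*<k\}=\{T_k>n\}$, and $a_k-n=(k-z_n)/v$ by the definition of $z_n$. Therefore
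$$|P_\omega(X_n^*<k)-\Psi(k)|\le\delta_n\qquad(k\in J).\tag{7}$$

By (1), $|z_n-N|=v|n-M_N|=O(\sqrt n\log^5n)=o(h)$. So the Gaussian tails $\Psi(N-h)$ and $1-\Psi(N+h)$ are eventually below $1/n$. By monotonicity, (7) extends to all integers $k$, with bound $\delta_n+1/n$. Taking $k=\lfloor x\rfloor+1$ for real $x$, we obtain
$$d(X_n^*;z_n,vs_N)\le\delta_n+\frac1n+\frac1{vs_N}.\tag{8}$$

**Backtracking.** Let $m=\lceil\log^2n\rceil$. If $X_n^*-X_n>m$, then for some $0\le k\le n$ the walk visits $k-m$ between times $T_k$ and $T_{k+1}$. By Lemma 1 and stationarity,
$$E\,P_\omega(X_n^*-X_n>m)\le(n+1)(E\rho_0)^m.$$
Thus $\sum_n nP_\omega(X_n^*-X_n>m)$ has finite expectation, and $P_\omega(X_n^*-X_n>m)=o(1/n)$ a.s.

**Conclusion.** Apply (3) with $Y=X_n^*$, $Y'=X_n$ and $u=m$. By (4) and (8), almost surely,
$$\bar\Delta_n^X=O\Big(n^{-\alpha_p}+\frac{K_n+\log^2n}{\sqrt n}\Big).$$
Changing the scale with (3) and using (2), almost surely,
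$$\Delta_n^X\le\bar\Delta_n^X+\frac{|s_N^2-\sigma^2nv|}{\sigma^2nv}=\bar\Delta_n^X+\tilde O(n^{-\beta_p}).\tag{9}$$
Inserting (5) gives $\Delta_n^X=\tilde O(n^{-\beta_p/2})$ a.s. Inserting (6) instead shows that, in probability, $\bar\Delta_n^X$ has rate $\alpha_p\wedge\frac14$ and $\Delta_n^X$ has rate $\beta_p\wedge\frac14$. Letting $p\uparrow\kappa\wedge4$ proves (c) and (d), and completes the proof of the Theorem. ∎

## 6. The correction for κ < 8/3 is necessary

The proof of [AP1, Theorem 1.5] uses the convergence $s_k^2/(\sigma^2nv)\to1$, for $k$ near $nv$, without a rate. It thereby omits the last term of (9). When $2<\kappa<8/3$ we have $\beta<\alpha\wedge\frac14$, and that term matters.

**Proposition.** *Let $2<\kappa<8/3$ and $\beta<\gamma<\alpha\wedge\frac14$. There is an i.i.d. environment in $(0,1)^{\mathbb Z}$ with parameter $\kappa$ for which $n^\gamma\Delta_n^X$ does not tend to $0$ in probability.*

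*Proof.* Let $(Y_x)$ be i.i.d. with $P(Y_0>y)=y^{-1/(1-\gamma)}$ for $y\ge1$. Since $\gamma>\beta$, we have $1/(1-\gamma)>\kappa/2$, so $EY_0^{\kappa/2}<\infty$. Put $\rho_x=\sqrt{\lambda Y_x}$, with $\lambda>0$ chosen so that $E\rho_0^\kappa=1$. The norm $\|\rho_0\|_p$ is strictly increasing in $p$ where finite, so this environment has parameter $\kappa$.

Suppose that $n^\gamma\Delta_n^X\to0$ in probability. By (d), the same holds for $n^\gamma\bar\Delta_n^X$. Comparing the two Gaussian approximations of $P_\omega(X_n\le z_n+vs_N)$ gives
$$\Big|\Phi\Big(\frac{s_N}{\sigma\sqrt{nv}}\Big)-\Phi(1)\Big|\le\Delta_n^X+\bar\Delta_n^X.$$
Since $\Phi'(1)>0$, it follows that
$$(s_N^2-\sigma^2N)/N^{1-\gamma}\to0\quad\text{in probability.}\tag{10}$$
We show that a single large $Y_j$ prevents this.

Before crossing from $k$ to $k+1$, the walk makes a geometric number of independent left excursions from $k$. This number has mean $\rho_k$ and variance $\rho_k(1+\rho_k)$. The duration of each excursion has mean $1+\mu_{k-1}$ and variance $V_{k-1}$. Hence
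$$\mu_k=1+\rho_k(1+\mu_{k-1}),\qquad V_k=\rho_kV_{k-1}+\rho_k(1+\rho_k)(1+\mu_{k-1})^2.$$
Fix $0\le j<N$ and all $Y_i$ with $i\ne j$. Then $\mu_k$ and $V_k$ are fixed for $k<j$. By the recursions, every $V_k$ is nondecreasing in $Y_j$, and so is $V_j-\rho_j^2$. Thus $s_N^2-\lambda Y_j$ is nondecreasing in $Y_j$. Consequently the event
$$G=\{|s_N^2-\sigma^2N|\le\lambda N^{1-\gamma}\}$$
confines $Y_j/N^{1-\gamma}$ to a real interval of length at most $2$. Such an interval is disjoint from $[1,2]$ or from $(4,\infty)$.

Let $H_j$ be the event that $j$ is the only index in $\{0,\dots,N-1\}$ with $Y_j>N^{1-\gamma}$. These events are disjoint, and their probabilities sum to $(1-1/N)^{N-1}\ge1/e$. Given $H_j$ and $(Y_i)_{i\ne j}$, the variable $Y_j/N^{1-\gamma}$ has the law of $Y_0$. Therefore, for every $N\ge2$,
$$P(G^c)\ge e^{-1}\min\{P(Y_0\le2),\,P(Y_0>4)\}>0.$$
This contradicts (10). ∎
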